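# An exact bound on the replica field theory of the glass transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exponents of the dynamical glass transition are fixed by the ratio $\lambda=w_2/w_1$ of two cubic couplings of a replica field theory. We prove an identity among static six-point correlations that holds for any interaction, dimension and number of particles. It implies $\lambda\ge1/2$ at every generic dynamical transition whose replica solution describes a true probability distribution, and $\lambda\ge m/2$ at marginal solutions with Parisi parameter $m$. These bounds are optimal, and they exclude the values found in the hypernetted chain (HNC) approximation. We then derive the couplings of the field theory in closed form from the Gaussian-cage free energy, which becomes exact in infinite dimensions. In every dimension this theory has $1/2<\lambda\le1$ and a positive random-field variance. We also give its correlation length and Ginzburg number.

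## Introduction

In mean field theory, the slowing down of a supercooled liquid ends at a dynamical transition. The transition can be described through time correlations, as in Mode Coupling Theory (MCT) [1], or through metastable states, which are studied with replicas [2, 3]. In the second language the critical fluctuations obey a cubic field theory, equivalent to a spinodal in a random field [4]. The ratio $\lambda$ of its two cubic couplings gives the exponents $a$ and $b$ with which correlations approach and leave their plateau [5, 6]:

$$
\lambda=\frac{w_2}{w_1}=\frac{\Gamma_E(1-a)^2}{\Gamma_E(1-2a)}=\frac{\Gamma_E(1+b)^2}{\Gamma_E(1+2b)},\tag{1}
$$

where $\Gamma_E$ is Euler's function.

Franz, Jacquin, Parisi, Urbani and Zamponi [7] showed how to obtain the couplings from a replicated liquid free energy. Their construction accepts any approximation that has a glassy solution. With HNC they found $\lambda$ between 0.348 and 0.382 for a range of three-dimensional liquids.

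Much of the later progress concerns infinite dimensions. There $\lambda\simeq0.707$ for hard spheres [8], soft potentials have been treated [9], and the correlation length is known [10]. Equilibrium fluctuations have been computed for related mean field models [11]. Mangeat and Zamponi [12] built a finite-dimensional approximation with the correct infinite-dimensional limit, and noted that it gives access to $\lambda$. On the dynamical side, fluctuations are described by stochastic $\beta$-relaxation, which has recently been derived microscopically starting from MCT [13].

A basic question remains: which couplings can a physical system have? MCT gives $1/2\le\lambda<1$ [1]. The lower bound is also expected for overdamped equilibrium dynamics, where correlators are completely monotone [14] and a decay $-t^b$ therefore requires $b\le1$. That argument presupposes the dynamical scaling laws and does not apply to aging. It also does not identify what a static approximation must preserve.

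Here we show that the bound follows from statics: a combination of six-point functions is the average of a square. The tool is the classical Bochner identity [15], which has been applied to Gaussian convolutions of measures in another context [16]. To our knowledge its consequence for replica couplings is new. We then construct a microscopic field theory that provably satisfies the bound. Longer computations are given in the Supporting Information (SI).

## Coupled replicas and in-state correlations

Consider $N$ particles with potential energy $U$ in a periodic box of volume $\Omega$ in $D$ dimensions. To select a glass state, one couples $m$ replicas and removes the coupling at the end [3, 7]. We take the inter-replica potential to be $\beta v_{ab}(x)=-hf(x)$ with $h>0$. The Fourier transform $\hat f$ is chosen isotropic, smooth, non-negative and compactly supported. Then

$$
\int dx\,dx'\,f(x-x')\hat\rho_a(x)\hat\rho_b(x')=s_a\cdot s_b ,
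$$

where $s$ lists the real and imaginary parts of the density modes $(\hat f(k)/\Omega)^{1/2}\hat\rho(k)$. We only use that $s$ is a bounded vector with finitely many components, so spin systems are covered as well.

Let $\alpha$ label a restriction of the Boltzmann measure, such as a boundary condition, a set of frozen particles or a region of configuration space. Give the labels any positive weights $\nu_\alpha$. Decoupling the replicas with a Gaussian field $y$ leads to

$$
Z_\alpha(y)=\int_\alpha e^{-\beta U+y\cdot s-h|s|^2/2},\qquad
P(\alpha,y)\propto\nu_\alpha\,Z_\alpha(y)^m\,e^{-|y|^2/2h}.\tag{2}
$$

For integer $m$, integrating over $y$ restores the factor $\exp(h\sum_{a<b}s_a\cdot s_b)$. Equation (2) defines the problem for every real $m>0$. We write $\langle\cdot\rangle$ for the thermal average at fixed $(\alpha,y)$ and $\mathbf E$ for the average over $P$.

Derivatives with respect to $y$ generate the in-state cumulants:

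$$
C_{ij}=\partial_j\langle s_i\rangle=\langle s_is_j\rangle_c,\qquad
K_{ijk}=\partial_j\partial_k\langle s_i\rangle=\langle s_is_js_k\rangle_c .
$$

From them we form the in-state susceptibility and the two six-point functions of Ref. [6]:

$$
\chi=\frac1N\mathbf E\operatorname{tr}C^2,\qquad
\omega_1=\frac1N\mathbf E\operatorname{tr}C^3,\qquad
\omega_2=\frac1{2N}\mathbf E\sum_{ijk}K_{ijk}^2 .\tag{3}
$$

These are derivatives of the replicated free energy. Call a symmetric matrix a *replicon matrix* if its diagonal and its row sums vanish. If the coupling between replicas $a$ and $b$ is changed to $h+e_{ab}$, with $e$ a replicon matrix, then (SI)

$$
\frac{\delta\ln Z_m}{N}=\frac\chi4\sum_{ab}e_{ab}^2+\frac16\Big(\omega_1\operatorname{tr}e^3+\omega_2\sum_{ab}e_{ab}^3\Big)+O(e^4).\tag{4}
$$

## An exact identity

Define

$$
A_j=m\langle s_j\rangle-\frac{y_j}{h},\qquad
\mathcal L=\sum_j\big(\partial_j^2+A_j\partial_j\big).
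$$

**Theorem 1.** *For every system of the form (2), with $m>0$ and $h>0$,*

$$
2\omega_2-m\,\omega_1+\frac\chi h=\frac1N\sum_i\mathbf E\big(\mathcal L\langle s_i\rangle\big)^2\ \ge\ 0 .\tag{5}
$$

*Proof.* We have $A_j=\partial_j\ln P$. Since $s$ is bounded, $P$ has Gaussian tails in $y$ for each $\alpha$. For any polynomial $G$ in $y$ and in the in-state moments of $s$, integration by parts therefore gives

$$
\mathbf E\,\partial_jG=-\mathbf E\,A_jG .\tag{6}
$$

Hence $\mathbf E\,G\mathcal LG'=-\mathbf E\,\nabla G\cdot\nabla G'$. Moreover $\partial_kA_j=mC_{jk}-\delta_{jk}/h$, so that

$$
\nabla\mathcal LG=\mathcal L\nabla G+(mC-h^{-1})\nabla G .
$$

Combining these two relations yields the Bochner identity

$$
\mathbf E(\mathcal LG)^2=-\mathbf E\,\nabla G\cdot\nabla\mathcal LG
=\mathbf E\sum_{jk}(\partial_j\partial_kG)^2-\mathbf E\,\nabla G\cdot(mC-h^{-1})\nabla G .
$$

Take $G=\langle s_i\rangle$, whose first and second derivatives are $C_{ij}$ and $K_{ijk}$, and sum over $i$. ∎

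No mean field assumption enters Eq. (5). Let $\chi_1=N^{-1}\mathbf E\operatorname{tr}C$ be the ordinary in-state variance. Since $C$ is positive semidefinite, the Cauchy–Schwarz inequality gives $\chi^2\le\chi_1\omega_1$. Therefore

$$
\frac{\omega_2}{\omega_1}\ \ge\ \frac m2-\frac{\chi_1}{2h\chi}.\tag{7}
$$

The last term vanishes whenever $\chi$ diverges at fixed $h$ and bounded $\chi_1$. When the transition is avoided, Eq. (7) remains an exact constraint in the crossover region.

The proof uses only Eq. (6) and the positivity of $\mathbf E$. The first is built into the replica formalism. At fixed replica configurations, $y$ is Gaussian with variance $h$ and mean $h\sum_as_a$. In an average involving $n$ replicas, replica symmetry turns $\sum_as_a$ into $\sum_{a\le n}(s_a-\langle s\rangle)+m\langle s\rangle$. The first term generates the derivative of the thermal averages, and Eq. (6) results. Positivity, by contrast, can be lost in an approximation.

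We call a replica solution *realizable* if its $\chi$, $\omega_1$ and $\omega_2$ are limits of those of true probability distributions obeying Eq. (6). Every realizable solution satisfies $2\omega_2-m\omega_1+\chi/h\ge0$.

Stable one-step cavity solutions on Bethe lattices [17] are an example. Cut the tree at finite depth and let $\alpha$ be the boundary fields, drawn from the fixed-point distribution. Their reweighting by $Z^m$ is exactly Eq. (2). One applies the proof with $i$ at the root and then sends the depth to infinity.

## Bound on the exponent parameter

We now work in the setting of Ref. [7]. Let $\Gamma[\rho_{ab}]$ be the Gibbs free energy, the Legendre transform of $\ln Z_m$ with respect to the pair potentials. Perturb a homogeneous replica symmetric solution by $\Delta\rho_{ab}=\phi_{ab}\,\psi(x-x')$, with $\phi$ a replicon matrix and $\psi$ isotropic. Invariants in which a replica index occurs only once vanish, so

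$$
\frac{\delta\Gamma}{N}=\frac{(\psi,M\psi)}4\sum_{ab}\phi_{ab}^2-\frac16\Big(W_1[\psi]\operatorname{tr}\phi^3+W_2[\psi]\sum_{ab}\phi_{ab}^3\Big)+\dots\tag{8}
$$

Here $(\psi,\psi')=\rho^{-1}\int\psi\psi'$ with $\rho=N/\Omega$, and the $W_i[\psi]$ are cubic forms. Let $r$ be the lowest eigenvalue of $M$ and $k_0$ its normalized eigenfunction. The critical point is $r=0$. The numbers $W_i=W_i[k_0]$ are the couplings $w_i$ of Ref. [7] up to a common factor, so $\lambda=W_2/W_1$.

We call a critical point *generic* if $\Gamma$ is smooth near it, the zero eigenvalue is simple and isolated, $W_1\neq0$, and one of the following holds.

- For $m=1$, the solution appears through a nondegenerate fold as the temperature $T$ (or the density) is varied. This is the square-root bifurcation assumed in Ref. [7].
- For $m\ne1$, the solution is nondegenerate within the replica symmetric subspace, and $r$ crosses zero linearly in $T$.

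**Theorem 2.** *Consider a generic critical point at $h=0$. If the nearby stable solutions with small $h>0$ are realizable, then*

$$
\lambda\ \ge\ m/2 .\tag{9}
$$

*In particular $\lambda\ge1/2$ at the dynamical transition.*

*Proof.* Choose $f$ and the sign of $k_0$ so that $(f,k_0)>0$. This is possible because the allowed $f$ span a dense set of isotropic functions.

We first show that the critical point survives at small $h$. The coupling only adds a linear source to $\Gamma$. For $m=1$, the linearization of the off-diagonal saddle point equation is proportional to $M$ [7]. Eliminating the massive modes leaves a smooth scalar equation $\Phi(z,T,h)=0$ for the amplitude $z$ along $k_0$. At a nondegenerate fold, $\Phi=\Phi_z=0$ and $\Phi_T\Phi_{zz}\ne0$. The Jacobian of $(\Phi,\Phi_z)$ with respect to $(z,T)$ is then nonzero, and the implicit function theorem gives a line of folds $T_c(h)$. For $m\ne1$ the same theorem applies to $r(T,h)=0$. In both cases $k_0$, $W_1$ and $W_2$ are continuous along the line.

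Next we relate vertices to cumulants, as in Ref. [6]. The perturbation in Eq. (4) is a source $\frac12\sum_{ab}e_{ab}(f,\rho_{ab})$ per particle. By Eq. (8), its linear response is $\Delta\rho_{ab}=e_{ab}M^{-1}f$. By stationarity, the linear response determines $\ln Z_m$ through third order. Comparison with Eq. (4) gives

$$
\chi=(f,M^{-1}f),\qquad\omega_i=W_i[M^{-1}f].
$$

Now fix a small $h>0$ and approach $T_c(h)$ from the stable side. Then $M^{-1}f=(f,k_0)k_0/r+O(1)$, so

$$
\chi=O(r^{-1}),\qquad \omega_i=(f,k_0)^3\,W_i\,r^{-3}+O(r^{-2}).
$$

Multiply Eq. (5) by $r^3$ and let $r\to0^+$. The term $\chi/h$ drops out, leaving $2W_2\ge mW_1$. Likewise $\omega_1\ge0$ gives $W_1\ge0$. Both inequalities extend to $h=0$ by continuity, and there $W_1\ne0$. ∎

The order of the limits matters. A continuous transition from zero overlap is generally rounded by $h$, and the theorem does not constrain it.

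The bound is optimal for every $0<m\le1$. The threshold states of the pure spherical $p$-spin model, with overlap $Q$, have $m=(p-2)(1-Q)/Q$ and $\lambda=(p-2)(1-Q)/2Q$ [18]. They saturate Eq. (9).

Through Eq. (1), the bound gives $b\le1$ and $a\le0.395\ldots$. The relaxation time exponent then obeys $\gamma=1/2a+1/2b\ge1.76$. In one-step aging, the equation for $b$ becomes $\Gamma_E(1+b)^2/\Gamma_E(1+2b)=\lambda/m$ [18, 19]. Equation (9) thus gives $b\le1$ out of equilibrium as well.

All thirteen HNC values of $\lambda$ in Tables 1 and 2 of Ref. [7] violate Eq. (9), each by more than 23%. Given the fold reported there, HNC assigns a negative and divergent value to the mean square in Eq. (5). No realizable theory with a generic transition can have these couplings, whatever the potential.

## A field theory that obeys the bound

We need an approximation that preserves the positivity behind Eq. (5). We use the Gaussian-cage free energy of Ref. [12], written for general replica covariances.

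The $m$ copies of a particle form a molecule, with Gaussian displacements about its center of mass. For two molecules, let the relative displacements $\zeta_a$ have covariance $V(\delta_{ab}-1/m)+\phi_{ab}$ per Cartesian component. Up to terms independent of the covariance, the free energy per molecule is

$$
\mathcal F=-\frac D2\ln{\det}'(V+\phi)-\frac\rho2\int dx\,\Big(\mathbf E_\zeta\prod_ag(x+\zeta_a)-1\Big).\tag{10}
$$

The determinant is taken orthogonally to $(1,\dots,1)$. At $m=1$, $g$ is the pair distribution function of the liquid. As $D\to\infty$, $g$ reduces to $e^{-\beta v}$, with $v$ the pair potential, and Eq. (10) becomes exact [8, 12]. For nonuniform cages we let $\phi$ depend on the center of mass $X$, so that a pair feels $(\phi(X)+\phi(X'))/2$, as in Ref. [10].

We assume only that $g$ is isotropic, bounded and non-negative, with $\int(1+x^2)|g-1|\,dx<\infty$. Hard cores are allowed. Let $q$ be the convolution of $g$ with a Gaussian of variance $V$, and define

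$$
F=\nabla\ln q,\qquad H=\nabla\nabla\ln q,\qquad L=\nabla^2+mF\cdot\nabla,\qquad [G]=\frac\rho2\int dx\,q^m\,G .
$$

The cage size solves $m[F^2]=D/V$. Expanding Eq. (10) in the form (8), with $r$ in place of $(\psi,M\psi)$, gives (SI)

$$
r=\frac D{V^2}-[\operatorname{tr}H^2],\qquad
W_1=\frac D{V^3}+[\operatorname{tr}H^3],\qquad
W_2=\frac12\big[|\nabla H|^2\big].\tag{11}
$$

These are the finite-dimensional counterparts of known infinite-dimensional formulas [8, 9].

**Theorem 3.** *In any dimension, at any solution of Eq. (10) with $r=0$, one has $W_1>0$ and*

$$
\lambda=\frac m2+\frac{\big[\,|LF+mF/V|^2\,\big]}{2W_1}\ >\ \frac m2 .\tag{12}
$$

*At the dynamical transition $1/2<\lambda\le1$. In each dimension, the infimum of $\lambda$ over $g$ is $1/2$.*

The proof, given in the SI, needs neither an inter-replica coupling nor the hypotheses of Theorem 2. Because Eq. (10) becomes exact as $D\to\infty$, the non-strict bounds pass to the infinite-dimensional liquid.

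## Correlation length and Ginzburg criterion

We now set $m=1$. The cage equation is $J(V)=D$ with $J=V[F^2]$, and the transition occurs when the maximum of $J$ reaches $D$. We measure the distance from it by $\max_VJ=D(1+\epsilon)$, and take the maximum to be nondegenerate.

By the mapping of Ref. [4], the leading singularities are those of the random field equation

$$
(\mu\sqrt\epsilon-\sigma\nabla^2)\phi+(W_1-W_2)\phi^2=\eta,\qquad
\overline{\eta(X)\eta(X')}=\frac{2\Delta}\rho\,\delta(X-X').\tag{13}
$$

The remaining coefficients, evaluated at the transition, are (SI)

$$
\mu=2\sqrt{\frac{D(W_1-W_2)}V},\qquad
\sigma=\frac14\Big[\Big(\frac{x^2}D-V\Big)\operatorname{tr}H^2\Big],\tag{14}
$$

$$
\Delta=\frac12\big[(\operatorname{tr}H)^2\big]+\frac12\big[F\cdot(H+V^{-1})F\big]+\frac{S(0)}{2V^2}\big(\rho\,\partial_\rho J\big)^2.\tag{15}
$$

Here $S(0)$ is the structure factor of the liquid at zero wave vector. The matrix $H+V^{-1}$ is positive, so each term of Eq. (15) is non-negative and $\Delta>0$. The first two terms describe disorder at fixed density, and the third describes density fluctuations.

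The stiffness $\sigma$ is positive exactly when the mean square pair distance, weighted by $q\operatorname{tr}H^2$, exceeds $DV$. This means that cages are smaller than the distance between neighbors. In that case

$$
\xi=\sqrt{\sigma/\mu}\;\epsilon^{-1/4}.
$$

For $D<8$, the one-loop argument of Ref. [7] applied to Eq. (13) gives the criterion $\mathrm{Gi}\,\xi^{8-D}\ll1$, with

$$
\mathrm{Gi}=\frac{4\,\Gamma_E(4-D/2)}{(4\pi)^{D/2}}\;\frac{W_1^2(1-\lambda)^2\,\Delta}{\rho\,\sigma^4}.\tag{16}
$$

All the brackets are one-dimensional integrals. With $u=d\ln q/d|x|$,

$$
\operatorname{tr}H^n=(u')^n+(D-1)(u/|x|)^n,\qquad
|\nabla H|^2=(u'')^2+3(D-1)\big((u/|x|)'\big)^2 .
$$

No integral equation for a zero mode has to be solved.

## Conclusions

The cubic couplings of the replica field theory obey an exact constraint. The identity (5) holds for any finite system. At a generic critical point of a realizable solution it gives the optimal bound $w_2/w_1\ge m/2$. The existence of a glassy solution is therefore not enough for an approximation to yield a physical field theory, and HNC fails this test.

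The Gaussian-cage theory passes it in every dimension. Equations (11) and (14)–(16) express its couplings and Ginzburg number in terms of the structure of the liquid.

Equation (10) is an approximation at finite $D$, and we have not evaluated its coefficients numerically for particular liquids. The bounds establish its consistency, not its accuracy. The link between $w_2/w_1$ and the dynamical exponents is taken from Refs. [5, 6, 19], and activated processes are not described.

## Supporting Information

We first derive the replicon expansions. We then prove Theorem 3 and compute the remaining coefficients.

### Replicon expansions

Let $Y=\sum_{a<b}e_{ab}\,s_a\cdot s_b$. Because the rows of $e$ sum to zero, we may replace $s_a$ by $s_a-\langle s\rangle$. At fixed $(\alpha,y)$ the replicas are independent, so any term in which a replica index occurs once vanishes. At second order only a repeated pair survives. At third order only a triangle or a thrice repeated pair survives. Thus

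$$
\langle Y\rangle=0,\qquad
\langle Y^2\rangle=\tfrac12\operatorname{tr}C^2\sum_{ab}e_{ab}^2,\qquad
\langle Y^3\rangle=\operatorname{tr}C^3\operatorname{tr}e^3+\tfrac12|K|^2\sum_{ab}e_{ab}^3 .
$$

Expanding $\ln\mathbf E\langle e^Y\rangle$ gives Eq. (4).

For Eq. (10), our assumptions make $q$ smooth and bounded away from zero, with bounded and integrable derivatives. This justifies all the integrations by parts below.

Add to all the $\zeta_a$ a common Gaussian shift of variance $V/m$. This leaves the integral over $x$ unchanged and turns the Gaussian average into

$$
\exp\Big(\sum_{a<b}\phi_{ab}\nabla_a\cdot\nabla_b\Big)\prod_aq(x+\delta_a)\Big|_{\delta=0}.
$$

Write

$$
\prod_aq(x+\delta_a)=q^m\,e^{F\cdot\sum_a\delta_a}\prod_a\Big(1+\tfrac12H\delta_a^2+\tfrac16\nabla H\,\delta_a^3+\dots\Big).
$$

The factor $e^{F\cdot\sum_a\delta_a}$ commutes with the differential operator, since the rows of $\phi$ sum to zero. The previous counting then applies at each $x$, with $C\to H$ and $K\to\nabla H$. The determinant contributes $D\operatorname{tr}\phi^2/4V^2-D\operatorname{tr}\phi^3/6V^3$. Together these give Eq. (11).

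At $\phi=0$, the heat equation $\partial_Vq=\frac12\nabla^2q$ gives

$$
\partial_V\mathcal F=\frac{m-1}2\Big(m[F^2]-\frac DV\Big),\tag{S1}
$$

which yields the cage equation.

### Derivatives with respect to the cage size

Set $\tau=\operatorname{tr}H$ and $B=\tau+mF^2/2$. We use

$$
[G\,LG']=-[\nabla G\cdot\nabla G'],\qquad L\ln q=\tau+mF^2,\qquad LF=\nabla B .
$$

These relations give

$$
[\operatorname{tr}H^2]=-[F\cdot LF]=[(\tau+mF^2)B].\tag{S2}
$$

Since $\partial_V\ln q=(\tau+F^2)/2$, we also have

$$
\partial_V[F^2]=\Big[\tfrac m2(\tau+F^2)F^2+F\cdot\nabla(\tau+F^2)\Big]=-[(\tau+F^2)B].\tag{S3}
$$

At $m=1$ this reduces to $\partial_V[F^2]=-[\operatorname{tr}H^2]$.

Still at $m=1$, define $\mathcal D=\partial_V-\frac12\nabla^2-F\cdot\nabla$. The heat equation and $[LG]=0$ imply $\partial_V[G]=[\mathcal DG]$. Direct differentiation gives $\mathcal DF=0$ and $\mathcal DH=H^2$. We thus recover a standard heat-flow formula for the Fisher information:

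$$
\partial_V[\operatorname{tr}H^2]=2[\operatorname{tr}H^3]-\big[|\nabla H|^2\big].\tag{S4}
$$

### Proof of Theorem 3

*Positivity of $W_1$.* The matrix $V^2(H+V^{-1})$ is the covariance of $x'$ under the weight $g(x')e^{-(x-x')^2/2V}$, so it is positive definite. At $r=0$,

$$
W_1=\big[\operatorname{tr}\big(H^2(H+V^{-1})\big)\big]>0 .
$$

*The identity.* From $\nabla LF=LH+mH^2$ we get

$$
\big[|LF|^2\big]=\big[|\nabla H|^2\big]-m[\operatorname{tr}H^3].
$$

At a solution with $r=0$, we have $[F^2]=D/mV$ and $[F\cdot LF]=-D/V^2$. Therefore

$$
\big[|LF+mF/V|^2\big]=2W_2-m[\operatorname{tr}H^3]-\frac{2mD}{V^3}+\frac{mD}{V^3}=2W_2-mW_1 .
$$

*Strictness.* Suppose the square vanishes. A nonzero component of $q^{m/2}F$ is then a square-integrable eigenfunction of $-\nabla^2+\mathcal U$ with eigenvalue $m/V>0$, where $\mathcal U=q^{-m/2}\nabla^2q^{m/2}$. The moment condition on $g-1$ implies $\mathcal U=O(|x|^{-2})$. Kato's theorem [20] states that a smooth bounded potential that is $o(|x|^{-1})$ has no positive eigenvalue, which is a contradiction.

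*Upper bound.* At $m=1$, Eqs. (S3) and (S4) give

$$
J'=Vr\ \text{ on solutions},\qquad J''=-2V(W_1-W_2)\ \text{ at the transition}.\tag{S5}
$$

The transition is at a maximum of $J$, so $W_2\le W_1$.

*Optimality.* Take $g=1+tc$, with $c$ smooth and rapidly decreasing, and let $t\to0$ with $\rho t^2$ of order one. Up to relative corrections $O(t)$, the brackets $[F^2]$, $[\operatorname{tr}H^2]$ and $[|\nabla H|^2]$ equal $I_1$, $I_2$ and $I_3$, where

$$
I_n=\frac{\rho t^2}2\int\frac{dk}{(2\pi)^D}\,k^{2n}|\hat c(k)|^2e^{-Vk^2}.
$$

For $[F^2]$ the correction is uniform in $V$. Since $VI_1$ vanishes as $V\to0$ and as $V\to\infty$, the maximum of $J$ stays in a compact range of $V$. There $[\operatorname{tr}H^3]=O(t)$. The critical conditions become $I_1=D/V$ and $I_2=D/V^2$, so

$$
\lambda\to\frac{I_1I_3}{2I_2^2}.
$$

If $\hat c$ is supported in a shell $k_*\le|k|\le(1+\delta)k_*$, this ratio is at most $(1+\delta)^2/2$. Letting $\delta\to0$ completes the proof. ∎

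For a Gaussian $c$, the same formula gives $\lambda=(D+4)/(2D+4)$, which is $7/10$ in three dimensions.

### Mass and stiffness

Near the maximum of $J$, Eq. (S5) turns the cage equation into $D\epsilon=V(W_1-W_2)\,\delta V^2$. On the stable branch $r=2(W_1-W_2)|\delta V|=\mu\sqrt\epsilon$, with $\mu$ as in Eq. (14).

For a nonuniform replicon field, the quadratic pair term multiplies $\frac14(\phi(X)+\phi(X'))^2$ by a kernel that depends on $X-X'$. After the common Gaussian shift of variance $V/m$, this kernel is $q^m\operatorname{tr}H^2$. Undoing the shift multiplies its Fourier transform by $e^{Vp^2/2m}$. The determinant term is local. At $m=1$ the eigenvalue at wave vector $p$ is therefore

$$
r(p)=\frac D{V^2}-\frac12[\operatorname{tr}H^2]-\frac12e^{Vp^2/2}\big[\cos(p\cdot x)\operatorname{tr}H^2\big]=r+\sigma p^2+o(p^2).
$$

This gives $\sigma$ in Eq. (14).

### Random field and Ginzburg number

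A uniform change $\delta V$ at fixed density costs $\frac14(m-1)\,r_L\,\delta V^2$ per molecule. By Eq. (S1), $r_L=D/V^2+m\,\partial_V[F^2]$. Equations (S2) and (S3) then give, for every $m$,

$$
r_L=r-(m-1)[\tau B].
$$

At $m=1$, integration by parts gives

$$
[\tau(\tau+F^2)]=-[F\cdot\nabla\tau]=[\operatorname{tr}H^2]+[F\cdot HF].
$$

At the transition $[\operatorname{tr}H^2]=[F^2]/V$. Hence $[\tau B]=\frac12[\tau^2]+\frac12[\tau(\tau+F^2)]$ equals the first two terms of Eq. (15).

The local density also fluctuates. To leading order in $m-1$,

$$
\partial_\rho^2(\rho\mathcal F)=\frac1{\rho S(0)},\qquad
\partial_\rho\partial_V(\rho\mathcal F)=(m-1)\frac{\rho\,\partial_\rho J}{2V}.
$$

Eliminating $\delta\rho$ adds the third term of Eq. (15).

With $\phi=-\delta V$, the free energy density is then

$$
(m-1)\rho\Big(\frac r4\phi^2+\frac{W_1-W_2}6\phi^3\Big)-(m-1)^2\,\frac{\rho\Delta}4\,\phi^2 .
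$$

The last term results from averaging $\exp\big(\frac12(m-1)\rho\int\eta\phi\big)$ over a Gaussian white noise of variance $2\Delta/\rho$. This fixes the normalization of Eq. (13).

Finally, averaging the linear response of Eq. (13) over $\eta$ gives the one-loop mass correction

$$
\delta r=-4(W_1-W_2)^2\,\frac{2\Delta}\rho\int\frac{dp}{(2\pi)^D}\frac1{(r+\sigma p^2)^3}.
$$

For $D<8$ its derivative converges at large $p$ and equals $\partial\,\delta r/\partial r=\mathrm{Gi}\,\xi^{8-D}$, with Gi given by Eq. (16).

## References

1. W. Götze, *Complex Dynamics of Glass-Forming Liquids* (Oxford University Press, 2009).
2. T. R. Kirkpatrick, D. Thirumalai, P. G. Wolynes, Phys. Rev. A **40**, 1045 (1989).
3. R. Monasson, Phys. Rev. Lett. **75**, 2847 (1995).
4. S. Franz, G. Parisi, F. Ricci-Tersenghi, T. Rizzo, Eur. Phys. J. E **34**, 102 (2011).
5. F. Caltagirone, U. Ferrari, L. Leuzzi, G. Parisi, F. Ricci-Tersenghi, T. Rizzo, Phys. Rev. Lett. **108**, 085702 (2012).
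6. G. Parisi, T. Rizzo, Phys. Rev. E **87**, 012101 (2013).
7. S. Franz, H. Jacquin, G. Parisi, P. Urbani, F. Zamponi, *Quantitative field theory of the glass transition*, PNAS **109**, 18725 (2012). Values are quoted from the arXiv text. See also arXiv:1210.7304.
8. J. Kurchan, G. Parisi, P. Urbani, F. Zamponi, J. Phys. Chem. B **117**, 12979 (2013).
9. C. Scalliet, L. Berthier, F. Zamponi, *Marginally stable phases in mean-field structural glasses*, arXiv:1810.01213.
10. Y. Tomita, H. Yoshino, *Replicated liquid theory in 1+∞ dimensions*, arXiv:2508.21639.
11. G. Folena, G. Biroli, P. Charbonneau, Y. Hu, F. Zamponi, Phys. Rev. E **106**, 024605 (2022).
12. M. Mangeat, F. Zamponi, *Quantitative approximation schemes for glasses*, arXiv:1510.03808.
13. T. Rizzo, EPL **106**, 56003 (2014). For the microscopic derivation see *Theory of the β-relaxation beyond mode-coupling theory: a microscopic treatment*, arXiv:2512.13092.
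14. W. Götze, L. Sjögren, J. Math. Anal. Appl. **195**, 230 (1995).
15. D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014).
16. B. Klartag, E. Putterman, *Spectral monotonicity under Gaussian convolution*, arXiv:2107.09496.
17. M. Mézard, G. Parisi, Eur. Phys. J. B **20**, 217 (2001); M. Mézard, A. Montanari, J. Stat. Phys. **124**, 1317 (2006).
18. L. F. Cugliandolo, J. Kurchan, Phys. Rev. Lett. **71**, 173 (1993); L. F. Cugliandolo, P. Le Doussal, Phys. Rev. E **53**, 1525 (1996).
19. F. Caltagirone, G. Parisi, T. Rizzo, *Critical off-equilibrium dynamics in glassy systems*, arXiv:1212.0475.
20. T. Kato, Commun. Pure Appl. Math. **12**, 403 (1959).
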